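\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm, mathtools, mathrsfs, enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
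\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NNS}{\mathbf{NS}}
\DeclareMathOperator{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\Hilb}{\mathbf{Hilb}}

\begin{document}
\title{Bounds on the Torsion in Crystalline and \'Etale Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a smooth connected projective variety of dimension $n$ and degree $\delta$ over an algebraically closed field. We bound the total order of the torsion in the crystalline and $\ell$-adic cohomology of $X$, in all degrees and at all primes, by a double exponential in $(2n\delta)^{Cn}$, where $C$ is an absolute constant. The bound involves neither the characteristic nor a field of definition, and $X$ need not lift to characteristic zero. It becomes singly exponential on a component of the Hilbert scheme defined over a fixed finite field. The main step is to show that, in a one-parameter family, crystalline torsion jumps at most logarithmically in the degree of the family.
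\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p\geq 0$. A smooth projective variety $X$ over $k$ has integral cohomology groups at every prime number $\ell$, namely
\[ H^i_\ell(X) \coloneqq
  \begin{cases}
    H^i_\et(X,\ZZ_\ell) & \text{if $\ell\neq p$,}\\
    H^i_\crys(X/W(k)) & \text{if $\ell = p$.}
  \end{cases}\]
We measure their torsion by
\[ t_\ell(X) \coloneqq \sum_i \len H^i_\ell(X)_\tor \qquad\text{and}\qquad \tau(X) \coloneqq \prod_\ell \ell^{\,t_\ell(X)}. \]
For $k=\mathbb{C}$, the number $\tau(X)$ is the order of $H^*(X,\ZZ)_\tor$. For $p>0$, even the finiteness of $\tau(X)$ is a deep fact. Gabber \cite{Gab} deduced it from Deligne's gcd theorem \cite[4.5]{Del80}; see also Orgogozo \cite{Org}.

Write $\exp_a b$ for $a^b$, and suppose that $X\subset\PP^r$ is connected and cut out by forms of degree at most $d$. Extending his earlier work \cite{Kwe1}, Kweon \cite{Kwe2} proved that the N\'eron--Severi group scheme $\NNS X=\Pic X/(\Pic^0X)_\red$ satisfies
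\begin{equation}\label{eqn:Kweon}
  \#(\NNS X)_\tor\leq \exp_2\exp_2\exp_2\exp_d\exp_2(2r+6\log_2 r).
\end{equation}
This controls $H^2_\ell(X)_\tor$ for $\ell\neq p$, and the divisorial part of $H^2_p(X)_\tor$. It leaves out the exotic torsion of $H^2_p(X)$ \cite[II.6]{Ill} and the torsion in higher degrees, which divisors do not detect. Two later results reach all degrees when $X$ lifts to characteristic zero. Kweon and Venkatesh \cite{KV} bounded the torsion of complex varieties by means of cell decompositions. Gabber and Li \cite{GL} bounded the exponent of crystalline torsion in terms of the \'etale torsion and the ramification index of a lifting.

Our first goal is to bound all of the torsion, with no lifting hypothesis. In the three theorems below, $C$ is an effectively computable absolute constant.

\begin{restatable*}{thm}{MainBound}\label{thm:main}
  Let $X$ be a smooth connected projective variety of dimension $n\geq1$ and degree $\delta$ over an algebraically closed field. Then
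  \[ \tau(X)\leq \exp_2\exp_2\left((2n\delta)^{Cn}\right). \]
\end{restatable*}

In the setting of (\ref{eqn:Kweon}) with $d\geq2$, we have $\delta\leq d^r$, and hence
\[ \#(\NNS X)_\tor\leq\tau(X)\leq \exp_2\exp_2\exp_d(2Cr^2). \]
To our knowledge, no effective bound on crystalline torsion in terms of the degree was known before, even for surfaces. Theorem~\ref{thm:main} also bounds the exceptional primes in Gabber's theorem uniformly over all fields. Kweon and Venkatesh \cite[\S2]{KV} conjectured a polynomial bound on these primes. Ours is much larger, and we make no claim about their conjecture.

The second exponential is caused by the fields over which the components of the Hilbert scheme are defined.

\begin{restatable*}{thm}{HilbBound}\label{thm:Hilb}
  Suppose that $p>0$. Let $X\subset\PP^r$ be a smooth connected variety of degree $\delta$, and let $H$ be an irreducible component of $\Hilb\PP^r_k$ containing $[X]$. If $H$ is defined over $\FF_q$, then
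  \[ \tau(X)\leq \exp_q\left((r\delta)^{Cr}\right). \]
  Moreover, $t_p(X)$ exceeds the value of $t_p$ at the geometric generic point of $H$ by at most $(r\delta)^{Cr}$.
\end{restatable*}

Here $X$ itself may be defined only over a huge finite field, or over none. For $\ell\neq p$ this is harmless, because we can move $X$ to a point of $H$ with small residue field without changing $H^*_\ell(X)$. That argument is not available for $\ell=p$. Our second goal is therefore to control how $t_p$ varies in a family.

\begin{restatable*}{thm}{JumpBound}\label{thm:jump}
  Suppose that $p>0$. Let $S$ be a smooth connected projective curve of genus $g$, let $\mathscr{L}$ be an invertible sheaf on $S$, and let $D\geq\max\{\deg\mathscr{L},2g+1\}$ be an integer. Let $\mathcal{X}\subset\PP^r\times S$ be the zero scheme of $m$ sections of $\OO(d)\boxtimes\mathscr{L}$, where $r,m,d\geq1$. Assume that $\mathcal{X}$ is smooth over a neighborhood of $s\in S(k)$, and that $\mathcal{X}_s\neq\emptyset$. Put $B=\dim_k H^*_\dR(\mathcal{X}_s)$, and let $t$ be the value of $t_p$ on the geometric generic fiber. Then
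  \[ 0\leq t_p(\mathcal{X}_s)-t\leq (2r)^{Cr}B\log_p\big(p\,d\,m\,B\,D\,(t+1)\big). \]
\end{restatable*}

The jump is governed by a $W(k)[[x]]$-module of finite length. Pulling this module back by Frobenius multiplies its length by $p$, but changes it only by an isogeny of bounded exponent. So its exponent is logarithmic in its length. A similar use of Frobenius, for the $u$-torsion of Breuil--Kisin cohomology, is due to Li and Liu \cite{LL} and to Gabber and Li \cite{GL}. There the Eisenstein polynomial provides the initial estimate. In equal characteristic we obtain it globally, from a complex of coherent sheaves that approximates crystalline cohomology and extends over the singular fibers.

Section~\ref{sec:regularity} contains the estimates on coherent cohomology that we need. Section~\ref{sec:finite} bounds $\tau(X)$ over a finite field by a quantitative form of Gabber's method, which also works at $\ell=p$. Theorem~\ref{thm:jump} is proved in Section~\ref{sec:jump}, and Theorem~\ref{thm:Hilb} in Section~\ref{sec:Hilb}. Section~\ref{sec:uniform} removes the dependence on $p$. Section~\ref{sec:applications} lists some consequences.

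\section{Notation}
If $p>0$, let $W=W(k)$ and $W_N=W/p^N$. The groups $H^i_\ell(X)$ are the cohomology of a perfect complex $R\Gamma_\ell(X)$ over $\ZZ_\ell$ or $W$. Its derived reduction modulo $\ell$ computes $H^*_\et(X,\FF_\ell)$ or $H^*_\dR(X)$. The numbers $t_\ell(X)$ do not change when $k$ is enlarged. They are locally constant in smooth projective families over a base on which $\ell$ is invertible. If $X$ is connected of dimension $n$, then Poincar\'e duality (see \cite[VII]{Ber74} for $\ell=p$) gives noncanonical isomorphisms
\begin{equation}\label{eqn:duality}
  H^i_\ell(X)_\tor\simeq H^{2n+1-i}_\ell(X)_\tor.
\end{equation}
The groups $H^0_\ell$ and $H^1_\ell$ have no torsion, so $\tau=1$ for curves. The same holds for linear spaces. Outside Section~\ref{sec:jump}, we therefore fix integers $r>n\geq2$ and $\delta\geq2$, and $X\subset\PP^r$ denotes a smooth connected variety of dimension $n$ and degree $\delta$. Put
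\[ e\coloneqq(2n+1)\delta,\qquad m\coloneqq\binom{e+r}{r},\qquad\Theta\coloneqq(r\delta)^r. \]
All constants implied by $O(\cdot)$ are absolute and effectively computable. For instance, $m$ and $e^r$ are at most $\Theta^{O(1)}$.

Let $\sigma_c(V)$ be the sum of the compactly supported Betti numbers of a variety $V$, with coefficients in $\QQ_\ell$ for an auxiliary prime $\ell\neq p$. Let $\|F\|$ be the sum of the absolute values of the coefficients of an integer polynomial $F$. We use three standard facts over an algebraically closed field.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Bezout} (B\'ezout; see \cite{Hei}.) If a closed subset of $\Aff^M$ or $\PP^M$ is defined by polynomials of degree at most $d$, then its irreducible components have total degree at most $d^M$. An irreducible closed subset of degree $D$ is defined by polynomials of degree at most $D$, and the components of any of its linear sections have total degree at most $D$.
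\item\label{F:Katz} If $V,V'\subset\Aff^M$ are closed subsets defined by polynomials of degree at most $d$, then $\sigma_c(V\setminus V')\leq(2Md)^{O(M)}$. Indeed, Katz \cite{Kat} proves the bound $6\cdot2^j(jd+3)^{M+1}$ for a closed subset with $j$ equations, and $M+1$ equations suffice for each of $V$ and $V\cap V'$.
\item\label{F:Macaulay} (Macaulay.) Forms of degree at most $d$ have no common zero in $\PP^r$ if and only if their ideal contains every form of degree $(r+1)d$. Thus they have a common zero if and only if a certain matrix with $\binom{(r+1)d+r}{r}$ rows fails to have full row rank. The nonzero entries of this matrix are coefficients of the forms.
\end{enumerate}

\section{Regularity Bounds}\label{sec:regularity}
The purpose of this section is to bound some Castelnuovo--Mumford regularities without using Kodaira vanishing. We begin with a version of the arguments of \cite[Lecture~14]{Mum} and \cite[\S3]{BM} over an artinian base. The basic properties of regularity hold there with the usual proofs.

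\begin{lem}\label{lem:Mumford}
  Let $\Lambda$ be an artinian local ring with infinite residue field. Let $\nu,v,\beta$ be positive integers, and let $P$ be a closed subscheme of a projective space over $\Lambda$ with $\dim P\leq\nu$. Write $h^j$ for the length of $H^j(P,-)$.
  \begin{enumerate}[label=(\alph*)]
  \item If $\mathscr{F}$ is a $v$-regular coherent sheaf, then $h^j(\mathscr{F})\leq v^jh^0(\mathscr{F}(v))$.
  \item Let $\alpha\colon\mathscr{A}\to\mathscr{B}$ be a map of $v$-regular coherent sheaves. If $h^0(\mathscr{B}(u))\leq\beta u^\nu$ for all $u\geq v$, then
    \[ \sum_j h^j(\coker\alpha)\leq(3\beta v)^{2(\nu+1)^{\nu+1}}. \]
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $H$ be a hyperplane avoiding the associated points of all the sheaves under consideration. If $\mathscr{F}$ is $v$-regular, then so is $\mathscr{F}_H$, and $h^0(\mathscr{F}_H(u))\leq h^0(\mathscr{F}(u))$ for $u\geq v$.

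  (a) We prove the same bound for $h^j(\mathscr{F}(u))$ with $0\leq u\leq v$, by induction on $j$. For $j=0$, use $\mathscr{F}(u)\subset\mathscr{F}(v)$. For $j>0$, use $h^j(\mathscr{F}(v))=0$ and
  \[ h^j(\mathscr{F}(u-1))\leq h^j(\mathscr{F}(u))+h^{j-1}(\mathscr{F}_H(u)). \]

  (b) Put $v_0=v$ and $v_i=v_{i-1}+1+\beta v_{i-1}^\nu$. We show by induction on $i$ that $\mathscr{K}=\ker\alpha$ is $v_i$-regular if $\dim P\leq i$. This is clear for $i=0$. For $i>0$, the sheaf $\mathscr{K}_H=\ker\alpha_H$ is $v_{i-1}$-regular. As in \cite[Lecture~14]{Mum}, it follows that $H^j(\mathscr{K}(u))=0$ for $j\geq2$ and $u\geq v_{i-1}-j$, and that $h^1(\mathscr{K}(u))$ decreases strictly for $u\geq v_{i-1}$ until it reaches zero. Since $H^1(\mathscr{A}(v_{i-1}))=0$, we have
  \[ h^1(\mathscr{K}(v_{i-1}))\leq h^0(\mathscr{B}(v_{i-1}))\leq\beta v_{i-1}^\nu. \]
  So $\mathscr{K}$ is $v_i$-regular.

  The image and the cokernel of $\alpha$ are then $v_\nu$-regular, and $h^0((\coker\alpha)(v_\nu))\leq\beta v_\nu^\nu$. By (a), the sum in question is at most $(\nu+1)\beta v_\nu^{2\nu}\leq(3\beta v_\nu)^{2\nu}$. We conclude because $3\beta v_i\leq(3\beta v_{i-1})^{\nu+1}$.
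\end{proof}

Smooth varieties admit a much better bound. The proof combines projections to hypersurfaces, as in \cite[\S3]{BM}, with the method of cohomological annihilators \cite{NaSc}.

\begin{lem}\label{lem:regularity}
  The ideal sheaf $\mathscr{I}_X$ and the sheaves $\Omega^i_X$ are $e$-regular. Furthermore, $\dim_kH^*_\dR(X)\leq\Theta^{O(1)}$.
\end{lem}
\begin{proof}
  Put $c=\delta-1$. Given $y\in X(k)$, choose a finite linear projection $\rho\colon X\to\PP^n$ that is \'etale at $y$, and a linear form $z$ separating $y$ from the other points of its fiber. Let $F(T)$ be the characteristic polynomial of $z$ on the rank $\delta$ vector bundle $\rho_*\OO_X$. Then $g=F'(z)$ is a form of degree $c$, and $g(y)\neq0$. Write $F(T)=(T-z)\sum_{a=0}^{c}b_aT^a$ on $X$. For a local section $\omega$ of $\rho_*\Omega^i_X$, we have Euler's identity
  \[ g\,\omega=\sum_{a=0}^c z^a\rho^*\Tr(b_a\omega), \]
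  as one sees over a Galois closure of $k(X)/k(\PP^n)$. The trace takes regular forms to regular forms. This follows by pairing with $\Omega^{n-i}_{\PP^n}$ from the case $i=n$, where it is the trace map of duality. Thus multiplication by $g$ factors as
  \begin{equation}\label{eqn:factor}
    \rho_*\Omega^i_X(u)\hookrightarrow\bigoplus_{a=0}^c\Omega^i_{\PP^n}(u+c-a)\longrightarrow\rho_*\Omega^i_X(u+c).
  \end{equation}
  By Bott vanishing, $g$ kills $H^j(X,\Omega^i_X(u))$ for $j>0$ and $u\geq1$. Also, every element of $g\cdot H^0(X,\OO_X(u))$ is the restriction of a polynomial.

  Choose finitely many such forms $g_1,\dots,g_l$ with no common zero on $X$. Their Koszul complex is exact on $X$. Hence
  \begin{equation}\label{eqn:Koszul}
    (g_1,\dots,g_l)\colon H^j(X,\Omega^i_X(u-c))^{l}\longrightarrow H^j(X,\Omega^i_X(u))
  \end{equation}
  is surjective whenever $H^{j+a-1}(X,\Omega^i_X(u-ac))=0$ for all $a\geq2$. Descending induction on $j$ now shows the following for $0\leq j\leq n$ and $u\geq1+(2n-2j+1)c$: the map (\ref{eqn:Koszul}) is surjective, and its target is zero if $j>0$. The case $i=j=0$ gives $H^1(\mathscr{I}_X(u))=0$. So $\Omega^i_X(u)$ and $\mathscr{I}_X(u)$ have no higher cohomology for $u\geq1+(2n+1)c=e-2n$, and they are $e$-regular.

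  Finally, (\ref{eqn:factor}) gives $h^0(\Omega^i_X(e))\leq2^{n+1}\delta(e+\delta)^n$. By Lemma~\ref{lem:Mumford}(a), the sum of the Hodge numbers of $X$ is at most $\Theta^{O(1)}$.
\end{proof}

\section{Varieties over Finite Fields}\label{sec:finite}
In this section $k=\overline{\FF}_q$, and $X\subset\PP^r$ is defined over $\FF_q$. We bound $\tau(X)$ in terms of $\Theta$ and $q$. Following Gabber \cite{Gab}, we annihilate the torsion with characteristic polynomials of Frobenius on hypersurface sections.

\begin{defi}
  An \emph{iterated section} of $X$ is either $X$ itself, or a smooth divisor of positive dimension cut out on an iterated section by a form of degree $e$.
\end{defi}

Iterated sections are connected, and they are cut out in $\PP^r$ by forms of degree $e$. By \ref{F:Katz}, their Betti numbers are at most $\Theta^{O(1)}$. For $\ell=p$, the next lemma is an effective form of \cite{Ber73}.

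\begin{lem}\label{lem:Lefschetz}
  Let $Y$ be an iterated section of dimension $w+1\geq2$, and let $Y'\subset Y$ be a smooth divisor cut out by a form of degree $e$. Let $\ell$ be any prime, and let $K$ be the cone of $R\Gamma_\ell(Y)\to R\Gamma_\ell(Y')$. Then $H^j(K)=0$ for $j<w$, and $H^w(K)$ is free. In particular, $H^j_\ell(Y)_\tor\simeq H^j_\ell(Y')_\tor$ for $j\leq w$.
\end{lem}
\begin{proof}
  It is enough to show that the reduction of $K$ modulo $\ell$ has no cohomology in degrees below $w$. For $\ell\neq p$, this is the weak Lefschetz theorem. For $\ell=p$, we first claim that
  \[ H^j(Y,\Omega^i_Y(-ae))=0\qquad\text{for } i+j<\dim Y \text{ and } a\geq1 \]
  on every iterated section. On $X$, this follows from Lemma~\ref{lem:regularity} and Serre duality. It passes from $Y$ to $Y'$ by induction on $i$, using twists of the sequences
  \[ 0\to\Omega^i_Y(-e)\to\Omega^i_Y\to\Omega^i_Y|_{Y'}\to0,\qquad 0\to\Omega^{i-1}_{Y'}(-e)\to\Omega^i_Y|_{Y'}\to\Omega^i_{Y'}\to0. \]
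  The same sequences now show that $H^j$ of the kernel of $\Omega^i_Y\to\Omega^i_{Y'}$ vanishes for $i+j\leq w$. So the cone of $R\Gamma_\dR(Y)\to R\Gamma_\dR(Y')$ has no cohomology below degree $w$.
\end{proof}

Let $Y$ be an iterated section of dimension $w+1\geq2$ defined over $\FF_q$. Let $U\subset\Aff^m$ be the open set of forms $f$ of degree $e$ that cut out a smooth divisor $Y_f\subset Y$. Let $F$ be the $q$-power Frobenius endomorphism. For $f\in U(\FF_q)$, put
\[ Q_f(T)\coloneqq\det\left(T-F\;\middle|\;\big(H^w_\ell(Y_f)/H^w_\ell(Y)\big)[1/\ell]\right). \]
By \cite{Del74} and \cite{KM}, this monic polynomial has integer coefficients, its roots have absolute value $q^{w/2}$, and it is the same for all $\ell$, including $\ell=p$. Its degree $b$ does not depend on $f$, and $b\leq\Theta^{O(1)}$.

We need an effective gcd theorem. A probabilistic version for liftable varieties is the main result of \cite{KV}, where it is deduced from torsion bounds. We argue in the opposite direction, so we give a direct proof.

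\begin{lem}\label{lem:gcd}
  There is a number $q_0\leq\exp_2(\Theta^{O(1)})$, depending only on $r$, $n$ and $\delta$, with the following property. If $q\geq q_0$, then $U(\FF_q)\neq\emptyset$, and the polynomials $Q_f$ with $f\in U(\FF_q)$ have no common root.
\end{lem}
\begin{proof}
  Fix $\ell\neq p$ and an isomorphism $\overline{\QQ}_\ell\simeq\mathbb{C}$. Let $\pi\colon\mathcal{Y}\to U$ be the universal divisor. The hard Lefschetz theorem splits $R^w\pi_*\overline{\QQ}_\ell$ into $H^w(Y,\overline{\QQ}_\ell)$ and its orthogonal complement $\mathscr{V}$, a lisse sheaf of rank $b$ and weight $w$. Let $V$ be a geometric fiber of $\mathscr{V}$, and let $G$ be the geometric monodromy group. As $e\geq2$, there is a Lefschetz pencil of divisors $Y_f$ over $k$, and its vanishing cycles span $V$; see \cite[XVII, XVIII]{SGA7} and \cite[4.2--4.3]{Del80}.

  We claim that there are an integer $j_0\leq b$ and a direct summand $\mathscr{E}$ of $\bigwedge^{j_0}\mathscr{V}$, whose fiber $E$ is self-dual under $G$, such that
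  \begin{equation}\label{eqn:mult one}
    \dim\Hom_G\left(\textstyle\bigwedge^jV,E\right)=\begin{cases}1&\text{if $j=j_0$,}\\0&\text{otherwise.}\end{cases}
  \end{equation}
  If $w$ is even, then $G$ contains the reflections in the vanishing cycles. (For $p=2$, see \cite[XV]{SGA7} and \cite[4.2]{Del80}.) An alternating form that is fixed by the reflection in a vector has zero contraction with that vector. So $V$ carries no nonzero invariant alternating form of positive degree, and we take $j_0=0$. If $w$ is odd, then $G$ is Zariski dense in $\mathrm{Sp}(V)$ by \cite[5.10]{Del74}. We then take $j_0=b/2$, and let $\mathscr{E}$ be the primitive part of $\bigwedge^{b/2}\mathscr{V}$. This proves the claim.

  Put $\mathscr{F}_j=\bigwedge^j\mathscr{V}\otimes\mathscr{E}^\vee$ and $\sigma=\sum_{j=0}^b\dim H^*_c(U_k,\mathscr{F}_j)$. Over $k$, the sheaf $\mathscr{F}_j$ is a summand of $\mathscr{V}^{\otimes a}$, where $a=j+j_0\leq2b$. It is therefore a summand of a higher direct image of $\overline{\QQ}_\ell$ from the $a$-fold fiber power $\mathcal{Y}^a$ over $U$. The total direct image is the sum of its shifted cohomology sheaves \cite{Del68}, so
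  \[ \dim H^*_c(U_k,\mathscr{F}_j)\leq\sigma_c(\mathcal{Y}^a). \]
  By the Jacobian criterion and \ref{F:Macaulay}, the complement of $U$ is defined by polynomials of degree at most $\Theta^{O(1)}$. Decompose $(\PP^r)^a$ into $(r+1)^a$ affine spaces, and apply \ref{F:Katz} to the corresponding pieces of $\mathcal{Y}^a\subset U\times(\PP^r)^a$. We obtain $\sigma\leq\exp_2(\Theta^{O(1)})$. Choose $q_0$ larger than the square of this bound.

  Let $\alpha\in\mathbb{C}$ satisfy $|\alpha|=q^{w/2}$, and consider
  \[ \sum_{f\in U(\FF_q)}\alpha^{j_0-b}Q_f(\alpha)\Tr(F\mid\mathscr{E}^\vee_f)
    =\sum_{j=0}^b(-1)^j\alpha^{j_0-j}\sum_{f\in U(\FF_q)}\Tr\big(F\mid(\mathscr{F}_j)_f\big). \]
  Evaluate the right side by the trace formula. The sheaf $\mathscr{F}_j$ is pure of weight $(j-j_0)w$. By (\ref{eqn:mult one}), the groups $H^{2m}_c$ contribute a single term, of absolute value $q^m$. By \cite[3.3.4]{Del80}, the other groups contribute at most $\sigma q^{m-1/2}<q^m$ in absolute value. So the sum is nonzero, and $Q_f(\alpha)\neq0$ for some $f\in U(\FF_q)$.
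\end{proof}

\begin{lem}\label{lem:resultant}
  If $q\geq q_0$, then the ideal of $\ZZ[T]$ generated by the $Q_f$ contains a positive integer $R\leq(1+q^{w/2})^{2b^2}$.
\end{lem}
\begin{proof}
  We may assume that $b>0$. By Lemma~\ref{lem:gcd}, any one of the $Q_f$ is coprime to some rational linear combination of the others. Hence the polynomials $T^jQ_f$ with $j<b$ span the space of rational polynomials of degree less than $2b$. Choose a basis among them, and let $R$ be the absolute value of its determinant. Cramer's rule puts $R$ in the ideal. The bound holds because $\|T^jQ_f\|\leq(1+q^{w/2})^b$.
\end{proof}

We can now bound the torsion over a finite field.

\begin{thm}\label{thm:finite}
  If $X\subset\PP^r$ is defined over $\FF_q$, then $\tau(X)\leq\exp_q(\Theta^{O(1)})$.
\end{thm}
\begin{proof}
  After an extension of $\FF_q$ of degree at most $\Theta^{O(1)}$, we have $q\geq q_0$. Lemma~\ref{lem:gcd} then provides iterated sections over $\FF_q$ of every positive dimension up to $n$. For each $w$ with $1\leq w<n$, choose such a section $Y$ of dimension $w+1$. Let $b_w$ be the degree of its polynomials $Q_f$, and let $R_w$ be the integer of Lemma~\ref{lem:resultant}.

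  Fix any prime $\ell$, and put $M_j=H^j_\ell(X)_\tor$. We prove by induction on $w$ that $M_{w+1}$ is killed by $R_1\cdots R_w$ and generated by $b_1+\dots+b_w$ elements. The induction starts from $M_1=0$. Let $Y$ be the chosen section of dimension $w+1$, and let $f\in U(\FF_q)$. Lemma~\ref{lem:Lefschetz} and (\ref{eqn:duality}) give
  \[ H^{w+1}_\ell(Y)_\tor=M_{w+1}\qquad\text{and}\qquad H^{w+1}_\ell(Y_f)_\tor\simeq H^w_\ell(Y_f)_\tor=M_w. \]
  Let $K$ be the cone for $Y_f\subset Y$, and let $L_f$ be the preimage of $M_{w+1}$ under $H^w(K)\to H^{w+1}_\ell(Y)$. We obtain an $F$-equivariant exact sequence
  \[ L_f\longrightarrow M_{w+1}\longrightarrow H^{w+1}_\ell(Y_f)_\tor. \]
  The module $L_f$ is free by Lemma~\ref{lem:Lefschetz}, and $L_f[1/\ell]=(H^w_\ell(Y_f)/H^w_\ell(Y))[1/\ell]$. So it has rank $b_w$, which proves the claim about generators. Moreover, $Q_f(F)$ kills $L_f$, and the image of $L_f$ contains $R_1\cdots R_{w-1}M_{w+1}$. The latter module is thus killed by $Q_f(F)$ for every $f$, and hence by $R_w$.

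  The integers $R_w$ do not depend on $\ell$. Using (\ref{eqn:duality}) for the degrees above $n$, we conclude that
  \[ \tau(X)\leq(R_1\cdots R_{n-1})^{2n(b_1+\dots+b_{n-1})}\leq\exp_q(\Theta^{O(1)}).\qedhere \]
\end{proof}

\section{Jumps of Crystalline Torsion}\label{sec:jump}
This section is devoted to the following theorem, whose notation we keep throughout.

\JumpBound

Let $f_1,\dots,f_m$ be the given sections. Multiplying them by the equation of an effective divisor on $S$ that avoids $s$, we may assume that $\deg\mathscr{L}=D$. Then $\mathscr{L}$ is very ample, and $H^1(S,\mathscr{L}^{u})=0$ for $u\geq1$. Curves and their invertible sheaves are unobstructed, so $(S,\mathscr{L})$ lifts to a pair $(\widetilde{S},\widetilde{\mathscr{L}})$ over $W$. The $f_j$ lift to sections $\tilde f_j$ of $\OO(d)\boxtimes\widetilde{\mathscr{L}}$. We do not require the zero scheme of the $\tilde f_j$ to be flat over $W$.

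Choose a local coordinate $x$ on $\widetilde S$ at $s$, so that the completed local ring is $\mathfrak{S}=W[[x]]$. Fix $N\geq1$, and put
\[ K_N\coloneqq R\Gamma_\crys\big(\mathcal{X}_{k[[x]]}\,/\,(\mathfrak{S}/p^N)\big),\qquad M^i\coloneqq H^i(K_N),\qquad T^i\coloneqq M^i[x^\infty]. \]
The complex $K_N$ is perfect and commutes with derived base change \cite[\S7]{BO78}. In particular, $T^i$ has finite length. We first bound this length, up to a small power of $p$.

\begin{lem}\label{lem:length}
  Put $c=(r+1)\lfloor\log_p(pN)\rfloor$. There is an integer $\mu\geq1$ with
  \[ \len(p^{2c}T^i)\leq\mu\quad\text{for all $i$},\qquad\text{and}\qquad\log_p\mu\leq(2r)^{O(r)}\log_p(pNdmD). \]
\end{lem}
\begin{proof}
  Let $S_N=\widetilde S\otimes W_N$, let $P=\PP^r\times S_N$, and let $\pi\colon P\to S_N$ be the projection. Write $\Omega^\bullet$ for $\Omega^\bullet_{P/S_N}$. Let $S^\circ$ be an open neighborhood of $s$ over which $\mathcal{X}$ is smooth. Over $S^\circ$, let $\mathscr{D}$ be the divided power envelope of $\mathcal{X}$ in $P$, compatible with the divided powers on $(p)$. By \cite[7.1 and 7.8]{BO78}, the coherent sheaf $\mathscr{H}^i=R^i\pi_*(\mathscr{D}\otimes\Omega^\bullet)$ has completed stalk $M^i$ at $s$. So $T^i$ is the module of sections of $\mathscr{H}^i$ supported at $s$.

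  \emph{Step 1: a coherent complex on all of $P$.} For $I\in\mathbb{N}^m$, put $\epsilon(I)=\max\{N-v_p(I!),0\}$, where $I!=\prod_jI_j!$. Let $\mathfrak{a}\subset\OO_P$ be the ideal generated locally by the elements
  \[ p^{\epsilon(I)}\tilde f^I,\qquad I\in\mathbb{N}^m. \]
  Since $v_p((pN)!)\geq N$, it contains each $\tilde f_j^{pN}$. So we only need those $I$ whose entries are at most $pN$. If $I'$ is obtained from $I$ by lowering $I_j$ by one, then $\epsilon(I)+v_p(I_j)\geq\epsilon(I')$. Hence the differential maps $\mathfrak{a}$ into $\mathfrak{a}\Omega^1$, and
  \[ \mathscr{C}^\bullet\coloneqq\Omega^\bullet/\mathfrak{a}\Omega^\bullet \]
  is a complex of coherent sheaves on $P$ with $\OO_{S_N}$-linear differentials.

  \emph{Step 2: comparison over $S^\circ$.} The $\tilde f_j$ have divided powers in $\mathscr{D}$, so $\mathfrak{a}$ maps to zero in $\mathscr{D}$. Near a point of $\mathcal{X}$, choose $z_1,\dots,z_l$ among the $\tilde f_j$ that cut out a smooth $S_N$-scheme $Y$ lifting $\mathcal{X}$. Extending them to \'etale coordinates identifies the completion of $\OO_P$ along $Y$ with $\OO_Y[[z]]$. It also gives
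  \[ \mathscr{D}=\bigoplus_{J\in\mathbb{N}^l}\OO_Y\,z^{[J]},\qquad z^J=J!\,z^{[J]}; \]
  see \cite[\S3]{BO78}. As $Y$ is flat over $W_N$, the kernel of $\OO_P\to\mathscr{D}$ is generated by the elements $p^{\epsilon(J)}z^J$, which lie in $\mathfrak{a}$. Thus $\mathscr{C}^\bullet$ is a subcomplex of $\mathscr{D}\otimes\Omega^\bullet$ over $S^\circ$. Let $\mathscr{Q}^\bullet$ be the quotient.

  In the same local coordinates, grade these complexes by $w\in\mathbb{N}^l$, giving both $z_j$ and $dz_j$ the $j$th unit vector as degree. In degree zero, $\mathscr{C}^\bullet$ and $\mathscr{D}\otimes\Omega^\bullet$ both equal $\Omega^\bullet_{Y/S_N}$. In each degree $w\neq0$, the complex $\mathscr{D}\otimes\Omega^\bullet$ is acyclic by the divided power Poincar\'e lemma. The degree $w$ part of $\mathscr{C}^\bullet$ vanishes unless all $w_j\leq pN$. Its cohomology is killed by each $w_j$, because contraction with $z_j\,\partial/\partial z_j$ is a homotopy from $w_j$ to zero. Consequently, the cohomology sheaves of $\mathscr{Q}^\bullet$ are killed by $p^{\lfloor\log_p(pN)\rfloor}$.

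  These sheaves lie in degrees $0,\dots,r$, so $p^c$ kills every $R^i\pi_*\mathscr{Q}^\bullet$. It therefore kills the kernel and the cokernel of $R^i\pi_*\mathscr{C}^\bullet\to\mathscr{H}^i$ over $S^\circ$. Given $\xi\in T^i$, lift $p^c\xi$ to an element $\xi'$ of the stalk of $R^i\pi_*\mathscr{C}^\bullet$ at $s$. Then $p^c\xi'$ is killed by a power of $x$, so it extends by zero to a global section. This proves that
  \[ \len(p^{2c}T^i)\leq\len H^0(S_N,R^i\pi_*\mathscr{C}^\bullet). \]

  \emph{Step 3: the global estimate.} Since $S_N$ has dimension one, the Leray spectral sequence shows that $H^0(S_N,R^i\pi_*\mathscr{C}^\bullet)$ is a quotient of $H^i(P,\mathscr{C}^\bullet)$. So we may take $\mu=\sum_{a,j}\len H^a(P,\mathscr{C}^j)$. Each $\mathscr{C}^j$ is the cokernel of a map
  \[ \bigoplus_{|I|\leq mpN}\Omega^j\otimes\big(\OO(-d|I|)\boxtimes\widetilde{\mathscr{L}}^{-|I|}\big)\longrightarrow\Omega^j. \]
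  Polarize $P$ by $\OO(1)\boxtimes\widetilde{\mathscr{L}}$. By Bott vanishing and the K\"unneth formula, the source and the target are $(dmpN+r+2)$-regular, and $\len H^0(P,\Omega^j(u))\leq4^{r+1}ND\,u^{r+1}$ for $u\geq1$. Lemma~\ref{lem:Mumford}(b), with $\Lambda=W_N$ and $\nu=r+1$, gives the bound on $\mu$.
\end{proof}

Frobenius turns this bound on a length into a logarithmic bound on an exponent.

\begin{lem}\label{lem:exponent}
  There are a positive integer $\kappa\leq(2r)^{O(r)}$, depending only on $r$, and an integer $u_N\leq\kappa\log_p(pNdmD)$ such that $p^{u_N}T^i=0$ for all $i$.
\end{lem}
\begin{proof}
  Let $\varphi\colon\mathfrak{S}\to\mathfrak{S}$ be the lift of Frobenius with $\varphi(x)=x^p$. It is finite flat of degree $p$, and it is bijective on the residue field. So $\varphi^*$ is exact, commutes with taking $x$-power torsion, and multiplies finite lengths by $p$.

  The relative Frobenius induces a map $\Phi\colon\varphi^*K_N\to K_N$. Since the fibers have dimension at most $r$, there is a map $\Psi\colon K_N\to\varphi^*K_N$ with $\Psi\Phi=p^r$; see \cite[8.20]{BO78} and \cite[\S1]{BO83}. Iterating these maps, we obtain for every $a\geq1$ two $\mathfrak{S}$-linear maps
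  \[ (\varphi^a)^*T^i\longrightarrow T^i\longrightarrow(\varphi^a)^*T^i \]
  with composite $p^{ra}$. Hence $(\varphi^a)^*(p^{2c+ra}T^i)$ lies in the image of $p^{2c}T^i$, and Lemma~\ref{lem:length} gives
  \[ p^a\cdot\len(p^{2c+ra}T^i)\leq\mu. \]
  For $a=\lfloor\log_p\mu\rfloor+1$, this forces $p^{2c+ra}T^i=0$. Take $u_N=2c+ra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
  For a smooth projective variety $Y$ over an algebraically closed field of characteristic $p$, let $\lambda_N(Y)$ be the total length of its crystalline cohomology with coefficients modulo $p^N$. Suppose that $H^*_p(Y)$ has rank $b(Y)$, and that its cyclic torsion summands have lengths $a_j(Y)$. By universal coefficients,
  \begin{equation}\label{eqn:UCT}
    \lambda_N(Y)=Nb(Y)+2\sum_j\min\{N,a_j(Y)\}.
  \end{equation}
  For the same reason, $H^*_\crys(\mathcal{X}_s/W_N)$ is generated by $B$ elements.

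  Let $\mathcal{X}_{\bar\eta}$ be the fiber over an algebraic closure $k'$ of $k((x))$. The lift $\varphi$ determines a map $\mathfrak{S}\to W(k')$, which factors through the discrete valuation ring $\mathfrak{S}_{(p)}$. Base change along this map gives $\lambda_N(\mathcal{X}_{\bar\eta})=\sum_i\len M^i_{(p)}$. Base change along $x\mapsto0$ gives exact sequences
  \[ 0\longrightarrow M^i/xM^i\longrightarrow H^i_\crys(\mathcal{X}_s/W_N)\longrightarrow M^{i+1}[x]\longrightarrow0. \]
  Every finite $\mathfrak{S}/p^N$-module $M$ satisfies $\len M/xM-\len M[x]=\len M_{(p)}$, since both sides are additive and agree on $k[[x]]$ and on $k$. Therefore
  \[ \lambda_N(\mathcal{X}_s)-\lambda_N(\mathcal{X}_{\bar\eta})=2\sum_i\len M^i[x]. \]
  The module $\bigoplus_iM^i[x]$ is a quotient of $H^*_\crys(\mathcal{X}_s/W_N)$, and Lemma~\ref{lem:exponent} shows that it is killed by $p^{u_N}$. So
  \begin{equation}\label{eqn:lambda}
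    0\leq\lambda_N(\mathcal{X}_s)-\lambda_N(\mathcal{X}_{\bar\eta})\leq2Bu_N.
  \end{equation}

  Let $N$ tend to infinity. As $u_N/N\to0$, formulas (\ref{eqn:UCT}) and (\ref{eqn:lambda}) show first that $b(\mathcal{X}_s)=b(\mathcal{X}_{\bar\eta})$, and then that $t_p(\mathcal{X}_s)\geq t$. For every $N$, they now give
  \[ \sum_j\min\{N,a_j(\mathcal{X}_s)\}\leq t+Bu_N. \]
  Choose $N=y^2$, where $y=4\kappa\,d\,m\,B\,D\,(t+1)$. Then $u_N\leq\kappa(1+3\log_py)\leq2\kappa y$, and so $t+Bu_N\leq y/4+y^2/2<N$. It follows that every $a_j(\mathcal{X}_s)$ is less than $N$. Hence
  \[ t_p(\mathcal{X}_s)\leq t+\kappa B(1+3\log_py), \]
  which implies the stated bound.
\end{proof}

\section{Hilbert Schemes}\label{sec:Hilb}
We now combine Theorems~\ref{thm:finite} and~\ref{thm:jump}. To keep the degrees small, we parametrize varieties by their equations rather than by Pl\"ucker coordinates.

Put $M=m^2$, and regard $\Aff^M_\ZZ$ as the space of $m$-tuples $f$ of forms of degree $e$ on $\PP^r$. Let $X_f$ be the zero scheme of $f$, and put
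\begin{align*}
  \Sigma&\coloneqq\{f\mid\dim X_f\geq n\},\\
  \Sigma'&\coloneqq\{f\mid\text{$X_f$ has a geometric point with tangent space of dimension $>n$}\}.
\end{align*}
Given $X$, choose a tuple $f_X$ that spans $H^0(\mathscr{I}_X(e))$. By Lemma~\ref{lem:regularity}, its zero scheme is $X$. In particular, $f_X\in\Sigma\setminus\Sigma'$.

\begin{lem}\label{lem:equations}
  There is an integer $\Delta\leq\Theta^{O(1)}$ such that $\Sigma$ and $\Sigma'$ are zero sets of integer polynomials $G$ with $\deg G<\Delta$ and $\log\|G\|\leq\Delta$.
\end{lem}
\begin{proof}
  A tuple $f$ lies in $\Sigma$ if and only if it has a common zero with $n$ linear forms with indeterminate coefficients. Take the minors given by \ref{F:Macaulay}, and extract their coefficients with respect to these indeterminates. A tuple lies in $\Sigma'$ if and only if it has a common zero with the minors of size $r-n$ of its Jacobian matrix. These are forms of degree at most $re$, whose coefficients are polynomials in $f$ of degree at most $r$ and norm at most $r!\,(em)^r$. Apply \ref{F:Macaulay} again. In both cases the determinants have size at most $\Theta^{O(1)}$, and expanding them gives the bounds.
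\end{proof}

From now on, put $D\coloneqq\Delta^M$, so that $\log D\leq\Theta^{O(1)}$. By \ref{F:Bezout}, the irreducible components of $\Sigma_k$ have total degree at most $D$.

\begin{lem}\label{lem:DVR}
  Let $A$ be a discrete valuation ring. Suppose that $f\in\Aff^M(A)$ maps the generic point into $\Sigma$, and the closed point outside $\Sigma'$. Let $Y\subset X_f$ be the closure of an irreducible component of the generic fiber of dimension at least $n$. Then $Y$ is open in $X_f$, and smooth over $A$ of relative dimension $n$. If the closed fiber of $X_f$ is connected, then $Y=X_f$.
\end{lem}
\begin{proof}
  Let $y$ be a closed point of $Y$. Near $y$, some $r-n$ of the forms in $f$ cut out a smooth $A$-scheme $V\supset X_f$ of relative dimension $n$. The ring $\OO_{V,y}$ is a domain of dimension $n+1$, and its quotient $\OO_{Y,y}$ has dimension at least $n+1$. So $Y=X_f=V$ near $y$. The last assertion holds because $X_f$ is proper over $A$.
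\end{proof}

Let $Z$ be an irreducible component of $\Sigma$ or of $\Sigma_k$ that contains $f_X$. Let $X_Z$ be the zero scheme of a geometric generic point of $Z$. By Lemma~\ref{lem:DVR}, it is smooth and connected of dimension $n$ and degree $\delta$, and
\begin{equation}\label{eqn:constant}
  t_\ell(X_Z)=t_\ell(X)\qquad\text{for }\ell\neq p.
\end{equation}

\begin{lem}\label{lem:curve}
  Let $Z$ be an irreducible component of $\Sigma_k$ of positive dimension, and let $z\in Z(k)$. Over some algebraically closed extension $k'$ of $k$, there is an integral curve in $Z_{k'}$ of degree at most $D$ that passes through $z$, and whose generic point lies over the generic point of $Z$.
\end{lem}
\begin{proof}
  Let $\mathbf{G}$ be the Grassmannian of affine subspaces $L\ni z$ of codimension $\dim Z-1$. The variety of pairs $(y,L)$ with $y\in(Z\cap L)\setminus\{z\}$ is a Grassmann bundle over $Z\setminus\{z\}$. So it is irreducible of dimension $\dim\mathbf{G}+1$. It dominates $\mathbf{G}$, because every $Z\cap L$ has positive dimension at $z$. Let $L$ be a geometric generic point of $\mathbf{G}$. By the above and \ref{F:Bezout}, any component of $Z\cap L$ through $z$ has the required properties.
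\end{proof}

\begin{thm}\label{thm:component}
  Suppose that $p>0$. Let $Z$ be an irreducible component of $\Sigma_k$ that contains $f_X$ and is defined over $\FF_q$. Then
  \[ 0\leq t_p(X)-t_p(X_Z)\leq\Theta^{O(1)}\qquad\text{and}\qquad\tau(X)\leq\exp_q(\Theta^{O(1)}). \]
  One can always choose $q\leq p^D$.
\end{thm}
\begin{proof}
  Frobenius permutes the components of $\Sigma_{\overline{\FF}_p}$, and there are at most $D$ of them. This proves the last assertion, and we may assume that $q\leq p^D$. If $Z$ is a point, then $X=X_Z$ is defined over $\FF_q$, and Theorem~\ref{thm:finite} applies. Assume that $\dim Z>0$.

  The variety $Z^\circ=Z\setminus\Sigma'$ is geometrically irreducible over $\FF_q$. By \ref{F:Bezout} and \ref{F:Katz}, we have $\sigma_c(Z^\circ)\leq(2MD)^{O(M)}$. By the trace formula and \cite[3.3.4]{Del80}, it has an $\FF_{q^a}$-point as soon as $q^{a/2}>\sigma_c(Z^\circ)$. So it has such a point $f_0$ with $a\leq\Theta^{O(1)}$.

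  Apply Lemma~\ref{lem:curve} with $z=f_0$ or $z=f_X$. Let $S$ be the normalization of the projective closure of the resulting curve, and let $s\in S$ lie over $z$. The pullback $\mathscr{L}$ of $\OO(1)$ has degree at most $D$, and the genus $g$ of $S$ satisfies $2g+1\leq D^2$. The universal tuple gives $m$ sections of $\OO(e)\boxtimes\mathscr{L}$. The geometric generic fiber of their zero scheme $\mathcal{X}$ is a base change of $X_Z$.

  First let $z=f_0$. By Lemma~\ref{lem:DVR}, the closure of the generic fiber of $\mathcal{X}$ is smooth near $s$. Its fiber $X_0$ at $s$ is a connected component of $X_{f_0}$ of dimension $n$ and degree $\delta$. Since $X_{f_0}$ has at most $e^r$ geometric components, $X_0$ is defined over an extension of $\FF_q$ of degree at most $ae^r$. We have $t_\ell(X_Z)=t_\ell(X_0)$ for $\ell\neq p$. The first inequality of Theorem~\ref{thm:jump}, applied to any equations of this closure, gives $t_p(X_Z)\leq t_p(X_0)$. By Theorem~\ref{thm:finite},
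  \begin{equation}\label{eqn:generic}
    \tau(X_Z)\leq\tau(X_0)\leq\exp_q(\Theta^{O(1)}).
  \end{equation}
  In particular, $t\coloneqq t_p(X_Z)\leq D\,\Theta^{O(1)}$.

  Next let $z=f_X$. By Lemma~\ref{lem:DVR}, the scheme $\mathcal{X}$ itself is smooth near $s$, with fiber $X$. Lemma~\ref{lem:regularity} gives $B=\dim H^*_\dR(X)\leq\Theta^{O(1)}$. Theorem~\ref{thm:jump} now yields
  \[ 0\leq t_p(X)-t\leq(2r)^{O(r)}B\log_p\big(p\,e\,m\,B\,D^2(t+1)\big)\leq\Theta^{O(1)}. \]
  Together with (\ref{eqn:constant}) and (\ref{eqn:generic}), this bounds $\tau(X)$.
\end{proof}

\HilbBound
\begin{proof}
  Let $\mathcal{H}\subset\Hilb\PP^r_k$ be the open subscheme of smooth geometrically connected varieties of dimension $n$ and degree $\delta$. By Lemma~\ref{lem:regularity}, the spaces $H^0(\mathscr{I}_Y(e))^m$ for $[Y]\in\mathcal{H}$ form a vector bundle $E\to\mathcal{H}$, which maps to $\Sigma_k$. Let $\zeta$ be the generic point of the restriction of $E$ to $H\cap\mathcal{H}$. Let $Z$ be the closure of its image $\bar\zeta\in\Sigma_k$. Then $Z$ contains $f_X$ and is defined over $\FF_q$. The tuple $\bar\zeta$ spans the degree $e$ equations of the generic member of $H$, so its zero scheme is that member.

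  In view of Theorem~\ref{thm:component}, it remains to check that $Z$ is a component of $\Sigma_k$. Any generization of $\bar\zeta$ in $\Sigma_k$ is realized by a map $f\colon\Spec A\to\Sigma_k$, where $A$ is a discrete valuation ring whose closed point maps to $\bar\zeta$. By Lemma~\ref{lem:DVR}, the family $X_f$ is an $A$-point of $\mathcal{H}$. So $f$ lifts to $E$, and the closed point maps to $\zeta$. Since $\zeta$ is a generic point of $E$, the generization is trivial.
\end{proof}

\section{Independence of the Characteristic}\label{sec:uniform}
Theorem~\ref{thm:component} shows that every $X$ in characteristic $p>0$ satisfies
\begin{equation}\label{eqn:small p}
  \tau(X)\leq\exp_p\big(D\,\Theta^{O(1)}\big).
\end{equation}
In this section, we reduce the general case to that of a bounded positive characteristic.

We use the Faltings height $h$ of cycles on $\PP^M_\ZZ$ for the Fubini--Study metric. The following properties can be found in \cite[\S3]{BGS}. The height is additive, it is nonnegative on effective cycles, and $h(\PP^M_\ZZ)\leq M^2$. An integral subscheme $V$ lying over a prime $p'$ has height $(\deg V)\log p'$. If $V$ is integral of positive dimension, and $G$ is an integer form that does not vanish on $V$, then
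\begin{equation}\label{eqn:height}
  h(\divi G|_V)\leq(\deg G)\,h(V)+(\deg V_\QQ)\log\|G\|.
\end{equation}
Put $\Xi\coloneqq(2\Delta)^{M+2}(M^2+1)$ and $p_0\coloneqq2^{2\Xi+2}$. Then $\log\Xi\leq\Theta^{O(1)}$ and $p_0>2nD+1$.

\begin{lem}\label{lem:primes}
  Let $Z$ be an irreducible component of $\Sigma\subset\Aff^M_\ZZ$ that is not contained in $\Sigma'$.
  \begin{enumerate}[label=(\alph*)]
  \item If $Z$ lies over a single prime, then that prime is at most $p_0$.
  \item Otherwise, $Z\setminus\Sigma'$ has points over two distinct primes that are at most $p_0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Homogenize the equations of Lemma~\ref{lem:equations} to degree $\Delta$. They then vanish on the hyperplane at infinity. Call $h(V)+\deg V_\QQ$ the size of a cycle $V$. By (\ref{eqn:height}), passing from $V$ to the divisor of one of these forms multiplies the size by at most $2\Delta$.

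  Let $\overline{Z}$ be the closure of $Z$ in $\PP^M_\ZZ$. If an integral subscheme $V$ strictly contains $\overline Z$, then some equation of $\Sigma$ does not vanish on $V$, and a component of its divisor contains $\overline Z$. Starting from $\PP^M_\ZZ$, we reach $\overline Z$ in at most $M+1$ such steps. So $\overline Z$ has size at most $\Xi/(2\Delta)$. This proves (a).

  For (b), choose a homogenized equation $G$ of $\Sigma'$ that does not vanish on $Z$. The divisor of $G$ on $\overline Z$ has height at most $\Xi$, so its vertical components lie over at most $2\Xi$ primes. Over any other prime, the nonempty fiber of $\overline Z$ has a point where $G\neq0$. Such a point belongs to $Z\setminus\Sigma'$. Finally, the first $2\Xi+2$ primes are at most $p_0$.
\end{proof}

\begin{lem}\label{lem:lifting}
  If $p>p_0$, then $X\subset\PP^r$ lifts to a smooth projective scheme over the ring of integers of an extension of $W[1/p]$ of degree at most $D$.
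\end{lem}
\begin{proof}
  Let $Z$ be an irreducible component of $\Sigma$ containing $f_X$, with its reduced structure. By Lemma~\ref{lem:primes}(a), it is flat over $\ZZ$. Put $j=\dim Z_\QQ$. At $f_X$, the scheme $Z_k$ has dimension $j$, and $Z_W$ has dimension $j+1$. Choose $j$ hyperplanes over $k$ whose intersection with $Z_k$ has $f_X$ as an isolated point, and lift them to $W$. Let $Z'$ be their intersection with $Z_W$.

  At $f_X$, the scheme $Z'$ has positive dimension and is quasi-finite over $W$. As $W$ is henselian, $\Spec\OO_{Z',f_X}$ is finite over $W$ and is open and closed in $Z'$. Its generic fiber is nonempty and consists of isolated points of a linear section of $Z_{W[1/p]}$. By \ref{F:Bezout}, the residue field $K$ of such a point has degree at most $D$ over $W[1/p]$. We obtain $f\in Z(\OO_K)$ reducing to $f_X$. By Lemma~\ref{lem:DVR}, the scheme $X_f$ is a smooth lifting of $X$.
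\end{proof}

The last input is a comparison theorem of Caruso \cite{Car}, in the range obtained by Min \cite{Min}.

\begin{thm}[Caruso, Min]\label{thm:comparison}
  Let $K$ be a finite extension of $W[1/p]$, and let $\mathcal{Y}$ be a smooth proper scheme over $\OO_K$. If $i\cdot[K:W[1/p]]<p-1$, then there is an isomorphism of $W$-modules
  \[ H^i_\crys(\mathcal{Y}_k/W)\simeq H^i_\et(\mathcal{Y}_{\overline K},\ZZ_p)\otimes_{\ZZ_p}W. \]
\end{thm}

\MainBound
\begin{proof}
  We may assume that $n\geq2$ and $\delta\geq2$. After a general projection or a linear inclusion, $X$ lies in $\PP^{2n+1}$ and still has degree $\delta$. So we take $r=2n+1$, and then $\Theta\leq(2n\delta)^{O(n)}$. It suffices to prove that $\tau(X)\leq\exp_2\exp_2(\Theta^{O(1)})$.

  If $0<p\leq p_0$, this follows from (\ref{eqn:small p}).

  Suppose that $p=0$, and let $Z$ be an irreducible component of $\Sigma$ containing $f_X$. By Lemmas~\ref{lem:primes}(b) and~\ref{lem:DVR}, the variety $X_Z$ has smooth specializations $X_1$ and $X_2$ in two distinct positive characteristics, both at most $p_0$. They are connected of dimension $n$ and degree $\delta$. Every prime $\ell$ differs from one of the two characteristics, so $\tau(X)=\tau(X_Z)\leq\tau(X_1)\tau(X_2)$. The first case bounds both factors.

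  Finally, suppose that $p>p_0$, and let $\mathcal{Y}$ be the lifting given by Lemma~\ref{lem:lifting}. Since $2nD<p-1$, Theorem~\ref{thm:comparison} applies in all degrees. Together with smooth proper base change, it shows that $\tau(X)=\tau(\mathcal{Y}_{\overline K})$. This reduces us to the case $p=0$.
\end{proof}

We do not know whether the second exponential is necessary. For fixed $n$, it is not needed in characteristic zero, by \cite{KV}. By Theorem~\ref{thm:Hilb}, it is also not needed on components of the Hilbert scheme that are defined over small finite fields.

\begin{qst}
  For fixed $n$, is $\log\tau(X)$ bounded by a polynomial in $\delta$, uniformly over all algebraically closed fields?
\end{qst}

\section{Application to N\'eron--Severi and Brauer Groups}\label{sec:applications}
We end with some invariants that Theorems~\ref{thm:Hilb} and~\ref{thm:main} bound through $\tau(X)$.

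\begin{cor}
  Each of the following has order at most $\tau(X)$, and hence at most $\exp_2\exp_2((2n\delta)^{Cn})$:
  \begin{enumerate}[label=(\alph*)]
  \item the finite group scheme $(\NNS X)_\tor$;
  \item the quotient of $\bigoplus_{\ell\neq p}(\Br X)[\ell^\infty]$ by its maximal divisible subgroup;
  \item the group $\bigoplus_iH^i_\et(X,\ZZ_p)_\tor$, if $p>0$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $\ell\neq p$. The Kummer sequence identifies $(\NS X)[\ell^\infty]$ with $H^2_\ell(X)_\tor$. It also identifies the quotient of $(\Br X)[\ell^\infty]$ by its divisible part with $H^3_\ell(X)_\tor$ \cite[\S8]{Gro}. This proves (b).

  If $p>0$, the divisorial torsion of $H^2_p(X)$ is an extension of the $V$-torsion of $H^2(X,W\OO_X)$ by $(\NS X)_\tor\otimes W$. The length of this $V$-torsion is $\log_p\#(\Pic^0X/(\Pic^0X)_\red)$; see \cite[II.6]{Ill}. This completes the proof of (a).

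  By \cite[II.5]{Ill}, the group $H^i_\et(X,\ZZ_p)$ consists of the fixed points of the semilinear Frobenius on $H^i_p(X)$. On a $W$-module of length $a$, such a map has at most $p^a$ fixed points. This proves (c).
\end{proof}

\begin{cor}
  Let $\ell$ be a prime larger than $\exp_2\exp_2((2n\delta)^{Cn})$. Then every $H^i_\ell(X)$ is free. Its rank is $\dim H^i_\et(X,\FF_\ell)$ if $\ell\neq p$, and $\dim H^i_\dR(X)$ if $\ell=p$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main}, the prime $\ell$ does not divide $\tau(X)$. The assertion about ranks follows by universal coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
D.~Bayer and D.~Mumford.
\newblock What can be computed in algebraic geometry?
\newblock In {\em Computational algebraic geometry and commutative algebra (Cortona, 1991)}, pages 1--48. Cambridge Univ. Press, 1993.

\bibitem{Ber73}
P.~Berthelot.
\newblock Sur le ``th\'eor\`eme de Lefschetz faible'' en cohomologie cristalline.
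\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 277:955--958, 1973.

\bibitem{Ber74}
P.~Berthelot.
\newblock {\em Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}.
\newblock Lecture Notes in Math. 407. Springer, 1974.

\bibitem{BO78}
P.~Berthelot and A.~Ogus.
\newblock {\em Notes on crystalline cohomology}.
\newblock Princeton Univ. Press, 1978.

\bibitem{BO83}
P.~Berthelot and A.~Ogus.
\newblock $F$-isocrystals and de Rham cohomology. I.
\newblock {\em Invent. Math.}, 72:159--199, 1983.

\bibitem{BGS}
J.-B. Bost, H.~Gillet, and C.~Soul\'e.
\newblock Heights of projective varieties and positive Green forms.
\newblock {\em J. Amer. Math. Soc.}, 7:903--1027, 1994.

\bibitem{Car}
X.~Caruso.
\newblock Conjecture de l'inertie mod\'er\'ee de Serre.
\newblock {\em Invent. Math.}, 171:629--699, 2008.

\bibitem{Del68}
P.~Deligne.
\newblock Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales.
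\newblock {\em Publ. Math. IH\'ES}, 35:107--126, 1968.

\bibitem{Del74}
P.~Deligne.
\newblock La conjecture de Weil. I.
\newblock {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{Del80}
P.~Deligne.
\newblock La conjecture de Weil. II.
\newblock {\em Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem{SGA7}
P.~Deligne and N.~Katz.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}.
\newblock Lecture Notes in Math. 340. Springer, 1973.

\bibitem{Gab}
O.~Gabber.
\newblock Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I}, 297:179--182, 1983.

\bibitem{GL}
O.~Gabber and S.~Li.
\newblock Bounding crystalline torsion from \'etale torsion.
\newblock arXiv:2506.13543, 2025.

\bibitem{Gro}
A.~Grothendieck.
\newblock Le groupe de Brauer III.
\newblock In {\em Dix expos\'es sur la cohomologie des sch\'emas}, pages 88--188. North-Holland, 1968.

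\bibitem{Hei}
J.~Heintz.
\newblock Definability and fast quantifier elimination in algebraically closed fields.
\newblock {\em Theoret. Comput. Sci.}, 24:239--277, 1983.

\bibitem{Ill}
L.~Illusie.
\newblock Complexe de de Rham--Witt et cohomologie cristalline.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 12:501--661, 1979.

\bibitem{Kat}
N.~Katz.
\newblock Sums of Betti numbers in arbitrary characteristic.
\newblock {\em Finite Fields Appl.}, 7:29--44, 2001.

\bibitem{KM}
N.~Katz and W.~Messing.
\newblock Some consequences of the Riemann hypothesis for varieties over finite fields.
\newblock {\em Invent. Math.}, 23:73--77, 1974.

\bibitem{Kwe1}
H.~J. Kweon.
\newblock Bounds on the torsion subgroups of N\'eron--Severi groups.
\newblock arXiv:1902.02753, 2019.

\bibitem{Kwe2}
H.~J. Kweon.
\newblock Bounds on the torsion subgroup schemes of N\'eron--Severi group schemes.
\newblock arXiv preprint, August 2020.

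\bibitem{KV}
H.~J. Kweon and M.~Venkatesh.
\newblock Bornes de torsion et un th\'eor\`eme effectif du pgcd.
\newblock arXiv:2511.00431, 2025.

\bibitem{LL}
S.~Li and T.~Liu.
\newblock On the $u^\infty$-torsion submodule of prismatic cohomology.
\newblock {\em Compos. Math.}, 159:1607--1672, 2023.

\bibitem{Min}
Y.~Min.
\newblock Integral $p$-adic Hodge theory of formal schemes in low ramification.
\newblock {\em Algebra Number Theory}, 15:1043--1076, 2021.

\bibitem{Mum}
D.~Mumford.
\newblock {\em Lectures on curves on an algebraic surface}.
\newblock Ann. of Math. Studies 59. Princeton Univ. Press, 1966.

\bibitem{NaSc}
U.~Nagel and P.~Schenzel.
\newblock Cohomological annihilators and Castelnuovo--Mumford regularity.
\newblock {\em Contemp. Math.}, 159:307--328, 1994.

\bibitem{Org}
F.~Orgogozo.
\newblock Constructibilit\'e et mod\'eration uniformes en cohomologie \'etale.
\newblock {\em Compos. Math.}, 155:711--757, 2019.

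\end{thebibliography}

\end{document}
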